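\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{How Much Space Can Be Traded for Time?\\
Exact and Optimal Inference in Regional Frequency Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regional frequency analysis pools $n$ years of extremes from $m$ dependent sites. This paper determines what the pooling is worth when the dependence is max-stable but otherwise unspecified. There are three contributions, all in finite samples.

The first concerns the heavy-tailed flood index model, with the $r$ largest values at each site observed along with their dates. Let $\Lambda$ be the expected number of distinct storms in one year's record. For every $m$, $r$ and dependence structure, the shortest valid confidence interval for the shape parameter $\xi$ has length of order $\xi/\sqrt{n\Lambda}$, with constants that depend only on the probability levels. A single exact binomial test attains this length, even with $n=2$. With covariates it becomes an ordinary logistic regression, free of the dependence and of all site parameters.

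The second is an exact interval for any real $\xi$ when each site has its own location and scale and dates are unavailable. For $\xi\neq0$ its length has the optimal order on every network of sites under short-range dependence, which includes the Smith and the usual Brown--Resnick models.

The third characterizes, for every dependence structure in the heavy-tailed model, when undated maxima from a bounded number of years yield a prescribed accuracy.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Records of environmental extremes are short, and the return periods needed for design are long. Extrapolation from one to the other is governed by the shape parameter $\xi$ of the generalized extreme value (GEV) distribution, which a single record estimates poorly. Regional frequency analysis (RFA) assumes that $m$ sites share this parameter and so `trades space for time' (Hosking and Wallis, 1997). Since one storm can produce the annual maximum at many sites, $n$ years of data are worth fewer than $mn$ observations. How many they are worth is a basic question of the subject. Bader (2016, Chapter~4) studied three RFA estimators by simulation under several dependence models, and left their convergence rates in $m$ and $n$ as an open problem (Section~6.1 there).

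Several `effective numbers of sites' are in use. One is the reciprocal of the average intersite correlation (Matalas and Langbein, 1962; see also Stedinger, 1983, and Hosking and Wallis, 1988). Another is read from the distribution of the regional maximum (Dales and Reed, 1989), and is the extremal coefficient in a max-stable model. Weiss et al.\ (2014) defined an effective duration from the frequency of storms, and Hewitt et al.\ (2019) induced an effective sample size through likelihood weights. These quantities describe particular procedures or features of the data. They were not shown to limit what any procedure can achieve.

Existing inference falls into two groups. The first specifies a max-stable model and uses a composite likelihood (Padoan et al., 2010) or the occurrence times of the maxima (Stephenson and Tawn, 2005). The second leaves the dependence unspecified and adjusts a pooled marginal estimator for it (Smith, 1990; Kinsvater et al., 2016; Einmahl et al., 2022; Daouia et al., 2024). These adjustments are justified as $n\to\infty$, as are the high-dimensional tests of Chen and Zhou (2024). Limit theorems over a growing region (Koch et al., 2019) require stationarity and decaying dependence. To our knowledge, no optimality theory is available for the situation that motivates RFA, where $n$ is small, $m$ is large and the dependence is unknown.

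We show that the exchange rate between space and time is $\Lambda$, the expected number of distinct storms that appear in a year's record. In the heavy-tailed flood index model, the shortest confidence interval for $\xi$ that is valid under all max-stable dependence has length of order
\[
\xi\big/\sqrt{n\Lambda}.
\]
This holds at each dependence structure separately, and one explicit procedure attains it at all of them. The procedure rescales one year, merges it with another, and counts the storms that survive from each. The lower bound also holds for three-parameter GEV margins. For those margins we give a second exact procedure, which meets the bound under short-range dependence.

Several tools are borrowed. The storms in a record of maxima are the extremal functions of Dombry and \'Eyi-Minko (2013), who derived their law; see also Dombry et al.\ (2018). The independence of a maximum and the label of its source is familiar from choice theory (Resnick and Roy, 1990), and conditioning away an unknown intensity is the idea of partial likelihood (Cox, 1975). The new elements are the procedures and the matching bounds. The main lower bound measures each storm by the mean time that other storms need to erase it from the record, a normalization that removes the dimension from the problem.

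Section~\ref{sec:model} describes the model. Section~\ref{sec:storm} presents the storm count test and its optimality, and Section~\ref{sec:undated} treats maxima without dates. The exchange rate is evaluated for common spatial models in Section~\ref{sec:illus}. Limitations are discussed in Section~\ref{sec:disc}, and the proofs are in the Appendix.

\section{Model and Data Setup}
\label{sec:model}

Let $\nu$ be a measure on $[0,\infty)^m\setminus\{0\}$ such that
\begin{equation}
\label{eq:nu}
\nu(uA)=\nu(A)/u\quad(u>0),\qquad \nu\{x:x_s>1\}=1\quad(s=1,\ldots,m).
\end{equation}
Year $t$ is represented by a Poisson process $\Pi_t$ with intensity $\nu$, and the years $t=1,\ldots,n$ are independent. A point $x$ of $\Pi_t$ is called a \emph{storm}, and $x_s$ is its standardized size at site $s$. Let $Z_{st}^{(1)}>\cdots>Z_{st}^{(r)}$ be the $r$ largest sizes at site $s$. Almost surely there are no ties, and $1/Z_{st}^{(j)}$ has the Gamma$(j,1)$ distribution. The superscript is dropped for maxima, and the subscript $t$ for a generic year. Every max-stable vector with unit Fr\'echet margins has the form $Z=(Z_1,\ldots,Z_m)$ for some such $\nu$ (Resnick, 1987, Chapter~5).

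Write $h_\xi(z)=(z^\xi-1)/\xi$, with $h_0=\log$. Two models for the observations are considered:
\begin{align*}
\text{Model G:}\qquad &Y_{st}^{(j)}=\mu_s+\sigma_s\,h_\xi\big(Z_{st}^{(j)}\big), &&\mu_s\in\mathbb R,\ \sigma_s>0,\ \xi\in\mathbb R;\\
\text{Model F:}\qquad &Y_{st}^{(j)}=\mu_s\big(Z_{st}^{(j)}\big)^{\xi}, &&\mu_s>0,\ \xi>0.
\end{align*}
In Model G, site $s$ follows the $r$ largest order statistics distribution GEV$_r(\mu_s,\sigma_s,\xi)$. Model F is the submodel $\sigma_s=\xi\mu_s$, which is the flood index model with a Fr\'echet growth curve. In both, $\nu$ and all site parameters are unknown. A confidence interval is \emph{valid} over a model if its coverage is at least $1-\alpha$ for all parameter values and all $\nu$.

A storm is \emph{recorded} if it is among the $r$ largest at one or more sites. Let $\Phi$ be the set of recorded storms in a year, and put
\[
N=|\Phi|,\qquad \Lambda=E[N].
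\]
Thus $\Lambda=r$ under complete dependence and $\Lambda=rm$ under independence. The data are \emph{dated} if it is known which observed values come from the same storm. Daily records supply this information, and $\Lambda$ can then be estimated by counting.

For fixed weights $a_s\geq0$ with sum one, define
\[
\chi_{ss'}=\nu\{x:x_s>1,\,x_{s'}>1\},\qquad
\bar\chi=\sum_{s,s'}a_sa_{s'}\chi_{ss'},\qquad
\theta=\nu\{x:\max_sx_s>1\}.
\]
These are the pairwise tail dependence coefficients, their weighted average, and the extremal coefficient of the region.

\section{Storm Count Test}
\label{sec:storm}

\subsection{A Likelihood Free of the Dependence}

Suppose that the data are dated. To allow for non-stationarity, extend Model F to
\begin{equation}
\label{eq:nonstat}
Y_{st}^{(j)}=\mu_s\exp(\beta^\top v_t)\big(Z_{st}^{(j)}\big)^\xi,
\end{equation}
where $v_t$ is a fixed covariate vector, such as a climate index. Let $k=\lfloor n/2\rfloor$ and fix constants $c_i>0$. For $i=1,\ldots,k$, proceed as follows.
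\begin{enumerate}
\item Multiply all values of year $2i$ by $c_i$.
\item Merge them with the values of year $2i-1$, and retain the $r$ largest at each site. Ties go to the earlier year.
\item Count the number $N_i$ of distinct storms retained, and the number $K_i$ of those that come from year $2i$.
\end{enumerate}

\begin{thm}
\label{thm:lik}
Under \eqref{eq:nonstat}, for every $m$, $r$, $\nu$ and $\mu_1,\ldots,\mu_m$, the pairs $(N_i,K_i)$ are independent, each $N_i$ has the distribution of $N$, and
\[
K_i\mid N_i\sim\Bin(N_i,p_i),\qquad
\log\frac{p_i}{1-p_i}=\frac{\log c_i+\beta^\top(v_{2i}-v_{2i-1})}{\xi}.
\]
\end{thm}

Given the $N_i$, this is exactly a binomial logistic regression with coefficients $(1/\xi,\beta/\xi)$. Each retained storm is one independent trial, however many sites it covers. No site parameter is estimated and no correction for spatial dependence is needed.

\subsection{Confidence Interval for the Shape}

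Return to Model F. To test a value $\xi'>0$, use $c_i=e^{2\xi'}$ for all $i$, and let $K_+=\sum_iK_i$ and $N_+=\sum_iN_i$. If $\xi'=\xi$, the success probability is $p_0=e^2/(1+e^2)$. Let $p^+(\xi')$ and $p^-(\xi')$ be the probabilities that a $\Bin(N_+,p_0)$ variable is at least, and at most, the observed $K_+$. Define
\[
\CC=\{\xi'>0:\ p^+(\xi')>\alpha/2,\ \ p^-(\xi')>\alpha/2\}.
\]

\begin{thm}
\label{thm:upper}
For $n\geq2$, the set $\CC$ is an interval and is valid over Model F. Let $\eta\in(0,1)$ and
\[
\delta=77\left\{\frac{\log(8/(\alpha\eta))}{\eta\,n\Lambda}\right\}^{1/2}.
\]
At every member of Model F for which $\delta\leq1/2$,
\[
\Pr\big\{\CC\subset[(1-\delta)\xi,\,(1+\delta)\xi]\big\}\geq1-\eta .
\]
\end{thm}

The constant 77 is a crude bound and is not used by the procedure. A better guide in practice is the conditional Fisher information for $\log\xi$, which at $c_i=e^{2\xi}$ equals $4p_0(1-p_0)N_+\approx0.42N_+$.

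\subsection{Optimality}

The test reduces each pair of years to two counts. The next result shows that at most a constant factor is lost. Let $z_{s,T}=\mu_sy_T^\xi$, with $y_T=-1/\log(1-1/T)$, be the $T$-year return level at site $s$ in Model F.

\begin{thm}
\label{thm:lower}
Let $\mathcal M$ be Model F or Model G, and let $\eta\in(0,1)$. Let $\mathcal I$ be any confidence interval for $\xi$, computed from the dated data, that is valid over $\mathcal M$. At every member of $\mathcal M$,
\begin{equation}
\label{eq:lower}
\Pr\left\{\mathrm{length}(\mathcal I)\geq\frac{\eta\,|\xi|}{2\sqrt{n\Lambda}}\right\}\geq1-2\alpha-\eta .
\end{equation}
In Model F, the same holds for every valid interval for $\log z_{s,T}$, $T\geq4$, with the bound on the length multiplied by $\log y_T$.
\end{thm}

The interval $\mathcal I$ may be designed with the true $\nu$ in mind, as long as it remains valid for the others. Theorems~\ref{thm:upper} and~\ref{thm:lower} thus identify $n\Lambda$ as the effective sample size at each $\nu$. In particular, two years suffice for a shrinking valid interval in Model F if and only if $\Lambda\to\infty$.

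The theorems also give the range of extrapolation. The average of $\log Y_{st}$ over the years is $\log\mu_s+\xi\bar G$, where $\bar G$ is a mean of $n$ standard Gumbel variables. Hence $\log z_{s,T}$ equals this average plus $\xi(\log y_T-\bar G)$. Combine $\CC$ with a Chebyshev interval for $\bar G$, each at level $\alpha/2$. The result is a valid interval for $\log z_{s,T}$ with length of order $\xi\{n^{-1/2}+(n\Lambda)^{-1/2}\log T\}$. So, for fixed $\xi$ and $\alpha<1/2$ and as $n\to\infty$, the return level can be bracketed with vanishing relative error if and only if $\log T=o(\sqrt{n\Lambda})$.

\section{Inference without Dates}
\label{sec:undated}

In this section $r=1$ and only the values of the maxima are observed.

\subsection{A Sign Test for General GEV Margins}

In Model G the rescaling of Section~\ref{sec:storm} is unavailable, because each site has an unknown endpoint. However, the maximum over two years is distributed as $2^\xi$ times a single year plus a site-specific shift, jointly over all sites. Taking differences removes the shifts.

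Let $k=\lfloor n/6\rfloor$ and $\ell=\lfloor\alpha2^{k-1}\rfloor$. The procedure is as follows.
\begin{enumerate}
\item Form $k$ disjoint groups of six years. In group $i$, with its years numbered 1 to 6, compute
\[
R_{si}=\log_2\frac{|\max(Y_{s1},Y_{s2})-\max(Y_{s3},Y_{s4})|}{|Y_{s5}-Y_{s6}|}.
\]
\item For $\xi'\in\mathbb R$, let $W_i(\xi')=\sum_sa_s\,\mathrm{sign}(R_{si}-\xi')$.
\item Consider the sums $\sum_{i\in J}W_i(\xi')$ over all non-empty $J\subset\{1,\ldots,k\}$. Include $\xi'$ in $\CC'$ if at least $\ell$ of them are $\leq0$ and at least $\ell$ are $\geq0$.
\end{enumerate}
Step 1 is a block maxima analogue of the ratio of Pickands (1975). Step 3 is the subsample method of Hartigan (1969).

\begin{thm}
\label{thm:gev}
If $\ell\geq1$, then $\CC'$ is an interval and is valid over Model G. For each $\xi\in\mathbb R$ there is a constant $A_\xi$, depending on $\xi$ alone, such that
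\[
\Pr\big\{\CC'\not\subset[\xi-\varepsilon,\xi+\varepsilon]\big\}\leq\frac{A_\xi\,\bar\chi}{\alpha\,n\,\varepsilon^2},\qquad0<\varepsilon\leq1 .
\]
\end{thm}

For $\alpha=0.05$ the condition is $n\geq36$. The length is of order at most $(\bar\chi/n)^{1/2}$, so it tends to zero with $n$ fixed whenever $\bar\chi\to0$, despite the $2m$ incidental parameters. The theorem covers $\xi<-1$, where the likelihood is unbounded, and $\xi\geq1$, where L-moments do not exist. By Theorem~\ref{thm:lower}, the order is optimal when $\xi\neq0$ and $\Lambda\bar\chi$ is bounded.

\subsection{Limits under Arbitrary Max-Stable Dependence}

When $\Lambda\bar\chi$ is large, the storms may be impossible to tell apart without their dates. The relevant quantity is then
\[
d(u)=\text{the total variation distance between the laws of $Z$ and $e^uZ$}.
\]
It measures how well one year reveals a common change of scale when $\nu$ is \emph{known}.

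Fix a member $P$ of Model F. Let $n^*(\delta)$ be the smallest record length with the following property. For every $\xi'>0$ with $|\xi'-\xi|\geq\delta\xi$, some test has size at most $0.05$ over all members of Model F with shape $\xi'$, and power at least $0.95$ at $P$.

\begin{thm}
\label{thm:undated}
For every $P$ in Model F and $0<\delta\leq1/2$, with $d=d(\delta)$,
\[
\frac{1}{8\,d\log(e/d)}\ \leq\ n^*(\delta)\ \leq\ \frac{300}{d^2}.
\]
\end{thm}

Along any sequence of networks, therefore, a bounded number of years gives relative accuracy $\delta=\delta_m$ if and only if $d(\delta_m)$ stays away from zero. The tests for the upper bound are valid under every $\nu$, but, unlike $\CC$ and $\CC'$, they are tailored to $P$.

\section{Illustrations}
\label{sec:illus}

Throughout this section $r=1$.

\begin{prop}
\label{prop:rate}
(a) For every $\nu$ and all weights,
\[
1/\bar\chi\leq\Lambda,\qquad\theta\leq\Lambda\leq\theta(1+\log m).
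\]
(b) Let $Z(\cdot)$ be a stationary max-stable field on $\mathbb R^2$ with unit Fr\'echet margins and continuous positive paths. Suppose that its tail dependence coefficient at distance $h$ is $O(h^{-\kappa})$ for some $\kappa>2$. For a finite network of sites, take a largest subset whose points are pairwise at least one unit apart. Let $M$ be its size and put equal weights on it. Then
\[
M/A\leq1/\bar\chi\leq\Lambda\leq AM,
\]
where $A$ depends on the field but not on the network.
\end{prop}

Part (a) locates the two traditional measures. The extremal coefficient gives the exchange rate up to a logarithm. The reciprocal of the average dependence is only a lower bound.

\subsection{Smith and Brown--Resnick Models}

Part (b) applies to the Smith model and to the Brown--Resnick model with a power variogram. By Theorems~\ref{thm:lower} and~\ref{thm:gev}, the optimal length in Model G with $\xi\neq0$ is of order $(nM)^{-1/2}$ on every network, with or without dates. Covering a larger area improves the rate. Adding sites within a bounded area does not, however many are added.

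\subsection{Schlather Model}

Here $\theta=\sqrt{2\pi}\,E[\max_s\max(X_s,0)]$ for standard normal variables $X_s$, so that $\theta\leq\{4\pi\log(m+1)\}^{1/2}$. Part (a) gives $\Lambda=O\{(\log m)^{3/2}\}$ for every correlation function and every placement of the sites. By Theorem~\ref{thm:lower}, for $\xi\neq0$ no valid interval gains more than a power of $\log m$ from pooling.

\subsection{Logistic Model}

For $0<b<1$, let $Z_s=(S/E_s)^b$, where the $E_s$ are standard exponential, $E[e^{-tS}]=\exp(-t^b)$, and all are independent. The stable tail dependence function is $l(y)=(\sum_sy_s^{1/b})^b$. Formula \eqref{eq:stdf} below gives
\[
\Lambda=E[S^{-b}]\,E\Big[\Big(\sum_sE_s\Big)^b\Big]=\frac{\Gamma(m+b)}{\Gamma(1+b)\Gamma(m)}\sim\frac{m^b}{\Gamma(1+b)}.
\]
In Model F, two dated years therefore give an interval of length of order $m^{-b/2}$, although $\chi_{ss'}\geq2-2^b$ for every pair of sites. On the other hand, $d(u)$ is at most the total variation distance between $S$ and $e^{u/b}S$. This does not depend on $m$, and it tends to zero with $u$ because $S$ has a density. By Theorem~\ref{thm:undated}, no fixed number of undated years gives a shrinking valid interval. In this model the dates are what make the trade possible.

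\section{Discussion}
\label{sec:disc}

In the heavy-tailed flood index model, a dated regional record is worth as many observations as it has distinct storms, up to a constant factor. This holds for maxima and for the $r$ largest order statistics, so the gains from adding sites and from raising $r$ can be compared by counting storms.

The rates depend on joint max-stability, as an argument in the manner of Bahadur and Savage (1956) shows. Let $g_\xi$ be the density of $\xi$ times a standard Gumbel variable. The Gumbel density is unimodal with mode zero, so $g_{\xi'}\geq(\xi/\xi')g_\xi$ for $\xi'>\xi$. Any law $P$ of maxima in Model F can thus be completed to a mixture $(\xi/\xi')P+(1-\xi/\xi')P'$ whose margins are Fr\'echet with shape $\xi'$. For $\xi'=\xi(1+\eta/n)$, samples of $n$ years from the two laws are within total variation distance $\eta$. An interval based on maxima that is valid under \emph{all} copulas therefore has length at least $\eta\xi/n$ with probability at least $1-2\alpha-\eta$, even when the sites are independent and arbitrarily many.

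Max-stability is an approximation for finite blocks, and errors in it matter more as $n\Lambda$ grows. Wadsworth (2015) documents such a bias in likelihoods that use occurrence times. The results here take the limit model and the identification of storms as exact.

Two questions are left open. In Model G the upper and lower bounds differ by the factor $(\Lambda\bar\chi)^{1/2}$, and we have not determined the optimal length when this factor is unbounded or when $\xi=0$. It would also be useful to know the sharp constant in Model F, since comparing every pair of years should improve on disjoint pairs.

\appendix
\section{Appendix}

Three standard facts about a Poisson process $\Pi$ with $\sigma$-finite intensity $\nu$ are used (Last and Penrose, 2018, Chapters 4, 5 and 18).
\begin{itemize}
\item \emph{Mecke formula.} For $F\geq0$, the expected sum of $F(\phi,\Pi\setminus\phi)$ over the $j$-point subsets $\phi$ of $\Pi$ is $(j!)^{-1}\int E[F(\phi,\Pi)]\,\nu^{\otimes j}(\dif\phi)$.
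\item \emph{Marking.} The union of independent Poisson processes with intensities $\nu$ and $\lambda\nu$ is Poisson with intensity $(1+\lambda)\nu$. Given the union, its points belong to the second process independently with probability $\lambda/(1+\lambda)$.
\item \emph{Poincar\'e inequality.} For bounded $F$,
$\mathrm{Var}\,F(\Pi)\leq\int E[\{F(\Pi\cup\{x\})-F(\Pi)\}^2]\,\nu(\dif x)$.
\end{itemize}
By \eqref{eq:nu}, the rescaled process $u\Pi$ has intensity $u\nu$.

\subsection{Lifetimes and the Law of the Recorded Storms}

For a storm $x$, define its lifetime and mean lifetime by
\[
L_x=\max_s\,x_s/Z_s^{(r)},\qquad\tau(x)=E[L_x].
\]
Then $\tau(ux)=u\tau(x)$ and $r\max_sx_s\leq\tau(x)\leq r\sum_sx_s$. Almost surely, $x$ is recorded in $\Pi\cup\{x\}$ if and only if $L_x>1$. The Mecke formula gives
\begin{equation}
\label{eq:mecke}
E\sum_{x\in\Phi}g(x)=\int g(x)\Pr(L_x>1)\,\nu(\dif x),\qquad g\geq0.
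\end{equation}
In particular, $V=\nu\{x:L_x>1\}$ has mean $\Lambda$.

The first lemma establishes the `new better than used' property of reliability theory, and two of its classical consequences (Barlow and Proschan, 1975).

\begin{lem}
\label{lem:nbu}
Let $L=L(\Pi)\geq0$ have mean $\tau\in(0,\infty)$. Suppose that $L(u\Pi)=L(\Pi)/u$ and that adding storms never increases $L$. Then for $a>0$,
\[
\Pr(L\leq a)\leq a/\tau,\qquad\int_a^\infty\Pr(L>u)\,\dif u\leq\tau e^{-a/\tau}.
\]
This applies to each $L_x$ and to $V$.
\end{lem}

\begin{proof}
Let $\Pi'$ be an independent copy of $\Pi$. The union $a\Pi\cup b\Pi'$ has the law of $(a+b)\Pi$. If $L>1$ on the union, then $L>1$ on both parts. Hence
\begin{equation}
\label{eq:sub}
\Pr(L>a+b)\leq\Pr(L>a)\Pr(L>b).
\end{equation}
Put $I(a)=\int_a^\infty\Pr(L>u)\,\dif u$. Integration over $b$ gives $I(a)\leq\tau\Pr(L>a)$. The first claim follows because $I(a)\geq\tau-a$. The second follows because $I\leq-\tau I'$ almost everywhere and $I(0)=\tau$.
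\end{proof}

The next lemma extends to $r\geq1$ a calculation of Dombry and \'Eyi-Minko (2013).

\begin{lem}
\label{lem:lr}
Let $\nu'=f\nu$ with $f>0$. Suppose that for each $s$, $\nu'\{x_s>z\}$ is finite for $z>0$ and tends to infinity as $z\to0$. The law of $\Phi$ under $\nu'$ has density
\[
\prod_{x\in\Phi}f(x)\ \exp\Big\{-\int_{\{x:L_x>1\}}(f-1)\,\dif\nu\Big\}
\]
with respect to its law under $\nu$.
\end{lem}

\begin{proof}
Call a finite set $\phi$ of storms admissible if it has at least $r$ positive values at each site and each of its members is among its $r$ largest at some site. Let $A(\phi)$ be the set of $x$ that exceed the $r$th largest value of $\phi$ at some site. Almost surely, a finite subset $\phi$ of $\Pi$ equals $\Phi$ exactly when $\phi$ is admissible and $\Pi\setminus\phi$ has no point in $A(\phi)$. By the Mecke formula,
\[
E[F(\Phi)]=\sum_{j\geq1}\frac1{j!}\int F(\phi)\,1(\phi\text{ admissible})\,e^{-\nu(A(\phi))}\,\nu^{\otimes j}(\dif\phi).
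\]
The same identity holds for $\nu'$. Take the ratio of the two densities and note that $A(\Phi)=\{x:L_x>1\}$.
\end{proof}

\begin{lem}
\label{lem:tail}
If $N_+$ is a sum of $k$ independent copies of $N$, then $\Pr(N_+\leq a)\leq4a/(k\Lambda)$ for all $a>0$.
\end{lem}

\begin{proof}
The sum is the storm count of a network made of $k$ independent copies of the original one, so it suffices to take $k=1$. Apply Lemma~\ref{lem:lr} with $f$ equal to a constant $u$. The density is $u^Ne^{-(u-1)V}$, and rescaling all storms does not change the law of $N$. Hence $E[e^{-(u-1)V}\mid N]=u^{-N}$, so $V$ given $N$ is Gamma$(N,1)$. This is a gamma-type identity in the sense of M{\o}ller and Zuyev (1996).

On $\{N\leq a\}$, Markov's inequality gives $\Pr(V\leq2a\mid N)\geq1/2$. By Lemma~\ref{lem:nbu},
\[
\Pr(N\leq a)\leq2\Pr(V\leq2a)\leq4a/\Lambda.\qedhere
\]
\end{proof}

\subsection{The Storm Count Test}

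\begin{proof}[Proof of Theorem~\ref{thm:lik}]
Put $\lambda_i=[c_i\exp\{\beta^\top(v_{2i}-v_{2i-1})\}]^{1/\xi}$. At site $s$, apply the increasing map $y\mapsto\{y/(\mu_se^{\beta^\top v_{2i-1}})\}^{1/\xi}$ to the merged values. The two years become $\Pi_{2i-1}$ and $\lambda_i\Pi_{2i}$, with intensities $\nu$ and $\lambda_i\nu$.

A storm among the $r$ largest at a site in the union is also among the $r$ largest there in its own year. So the retained storms are exactly the recorded storms of the union, and they are determined by the union without its year labels. By the marking property, their labels are conditionally independent, with probability $\lambda_i/(1+\lambda_i)$ for year $2i$. The union has the law of $(1+\lambda_i)\Pi$, so $N_i$ has the law of $N$. Different pairs use different years and are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Validity follows from Theorem~\ref{thm:lik} by conditioning on $N_1,\ldots,N_k$.

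As $\xi'$ increases, $K_+$ cannot decrease and $N_+-K_+$ cannot increase. In a sequence of Bernoulli$(p_0)$ trials, $p^+$ is the probability that $K_+$ successes occur before $N_+-K_++1$ failures. Hence $p^+$ is non-increasing in $\xi'$. In the same way $p^-$ is non-decreasing, and so $\CC$ is an interval.

Now take $\xi'=(1+\delta)\xi$. The true success probability $p$ has logit $2(1+\delta)$. The logistic function has derivative at least $0.045$ on $[1,3]$, so $p-p_0\geq0.09\delta$. Since $k\geq n/3$, Lemma~\ref{lem:tail} gives $N_+>\eta n\Lambda/48$ with probability at least $1-\eta/4$. Hoeffding's inequality gives
\[
K_+/N_+\geq p-\{\log(4/\eta)/(2N_+)\}^{1/2}
\]
with probability at least $1-\eta/4$. On the first event,
\[
\Big\{\frac{\log(4/\eta)}{2N_+}\Big\}^{1/2}+\Big\{\frac{\log(2/\alpha)}{2N_+}\Big\}^{1/2}
\leq\Big\{\frac{48\log(8/(\alpha\eta))}{\eta n\Lambda}\Big\}^{1/2}\leq0.09\delta .
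\]
On both events, therefore, $K_+/N_+\geq p_0+\{\log(2/\alpha)/(2N_+)\}^{1/2}$, and Hoeffding's inequality shows that $p^+(\xi')\leq\alpha/2$. By monotonicity, all values from $(1+\delta)\xi$ upward are excluded with probability at least $1-\eta/2$. The same argument with $p^-$ excludes all values up to $(1-\delta)\xi$.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume $\xi\neq0$, since otherwise there is nothing to prove. Let $\delta=\eta/\sqrt{n\Lambda}$, which is less than one, and define
\[
\nu'(\dif x)=f(x)\,\nu(\dif x),\qquad f(x)=\tau(x)^{-\delta}.
\]
Let $P$ be the true law of a year's dated data. Let $Q$ be the law obtained when the storms have intensity $\nu'$ and are converted to observations by the same maps $\mu_s+\sigma_sh_\xi$.

\emph{Step 1: $Q$ belongs to $\mathcal M$.} We have $\nu'(uA)=u^{-1-\delta}\nu'(A)$. Also $\kappa_s=\nu'\{x_s>1\}$ lies in $(0,1]$, because $\tau(x)\geq x_s$. The change of variables $\tilde x_s=x_s^{1+\delta}/\kappa_s$ thus carries $\nu'$ to a measure satisfying \eqref{eq:nu}. With $\xi'=\xi/(1+\delta)$,
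\[
\mu_s+\sigma_sh_\xi(x_s)=\Big(\mu_s-\frac{\sigma_s}{\xi}\Big)+\frac{\sigma_s\kappa_s^{\xi'}}{\xi}\,\tilde x_s^{\,\xi'} .
\]
So $Q$ is in Model G, with shape $\xi'$ and the same endpoints as $P$. If $P$ is in Model F, then so is $Q$, with flood indices $\mu_s\kappa_s^{\xi'}$.

\emph{Step 2: $Q$ is close to $P$.} Write $x=w/u$ with $u=1/\tau(x)$, so that $\tau(w)=1$. By homogeneity, $\nu$ becomes a product $\dif u\,H(\dif w)$ in these coordinates, and $L_x>1$ means $L_w>u$. Equation \eqref{eq:mecke} with $g=1$ gives
\[
\Lambda=\int\!\!\int_0^\infty\Pr(L_w>u)\,\dif u\,H(\dif w)=\int H(\dif w).
\]
Let $\psi(u)=u^\delta-1-\delta\log u$. The data are the same function of $\Phi$ under $P$ and $Q$. Lemma~\ref{lem:lr} and \eqref{eq:mecke} therefore bound the Kullback--Leibler divergence by
\begin{align*}
\mathrm{KL}(P,Q)&\leq\int(f-1-\log f)(x)\Pr(L_x>1)\,\nu(\dif x)\\
&=\int\!\!\int_0^\infty\psi(u)\Pr(L_w>u)\,\dif u\,H(\dif w).
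\end{align*}
The separate terms are integrable, because $H$ is finite and Lemma~\ref{lem:nbu} gives $\int_a^\infty\Pr(L_w>u)\,\dif u\leq e^{-a}$ for every $w$.

On $(0,1)$ we have $\psi(u)\leq\delta^2(\log u)^2/2$, which integrates to $\delta^2$. On $(1,\infty)$, concavity of $u^\delta$ gives $\psi'(u)=\delta(u^\delta-1)/u\leq\delta^2$. As $\psi(1)=0$, Fubini's theorem yields
\[
\int_1^\infty\psi(u)\Pr(L_w>u)\,\dif u\leq\delta^2\int_1^\infty e^{-a}\,\dif a\leq\delta^2 .
\]
Hence $\mathrm{KL}(P,Q)\leq2\delta^2\Lambda$. By Pinsker's inequality, the total variation distance between $P^n$ and $Q^n$ is at most $\delta\sqrt{n\Lambda}=\eta$.

\emph{Step 3: conclusion.} Under $P^n$, the interval $\mathcal I$ contains $\xi$ with probability at least $1-\alpha$, and it contains $\xi'$ with probability at least $1-\alpha-\eta$. Since $|\xi-\xi'|\geq\delta|\xi|/2$, this proves \eqref{eq:lower}. In Model F, the values of $\log z_{s,T}$ under $P$ and $Q$ differ by
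\[
(\xi-\xi')\log y_T-\xi'\log\kappa_s\geq(\xi-\xi')\log y_T,
\]
and the same argument applies.
\end{proof}

\subsection{The Sign Test}

For $r=1$ we have $\nu\{x:\min(x_s,x_{s'})>z\}=\chi_{ss'}/z$. Consequently
\begin{equation}
\label{eq:conc}
\int\Pr(x_s>Z_s,\,x_{s'}>Z_{s'})\,\nu(\dif x)\leq\int e^{-1/\min(x_s,x_{s'})}\,\nu(\dif x)=\chi_{ss'} .
\end{equation}
By the Mecke formula, the left side is the probability that one storm gives the maxima at both sites. This bound appears in Dombry et al.\ (2018).

\begin{proof}[Proof of Theorem~\ref{thm:gev}]
The componentwise maximum of two independent copies of $Z$ has the law of $2Z$. Also $h_\xi(2z)-h_\xi(2z')=2^\xi\{h_\xi(z)-h_\xi(z')\}$. Jointly over the sites, $R_{si}-\xi$ therefore has the law of $U_s-U_s'$. Here $U$ and $U'$ are independent copies of the vector with entries $\log_2|h_\xi(Z_s)-h_\xi(\tilde Z_s)|$, and $\tilde Z$ is an independent copy of $Z$. It follows that the $W_i(\xi)$ are independent and symmetric about zero.

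\emph{Validity.} Reversing the signs of the $W_i(\xi)$, $i\in J$, gives a total at least as large as the observed total exactly when $\sum_{i\in J}W_i(\xi)\leq0$. If fewer than $\ell$ non-empty sets have this property, the p-value of the sign-change randomization test is at most $\ell/2^k$. This has probability at most $\ell/2^k\leq\alpha/2$. The other side is the same. Each $W_i$ is non-increasing, so $\CC'$ is an interval.

\emph{Mean.} The law of $U_s$ is continuous and depends only on $\xi$. Choose $b$ with $\Pr(|U_s|\leq b)\geq1/2$, and partition $[-b,b]$ into at most $(2b+1)/\varepsilon$ intervals of length at most $\varepsilon$. By symmetry, and the Cauchy--Schwarz inequality applied to the probabilities of these intervals,
\[
E[W_i(\xi-\varepsilon)]=\Pr(|U_s-U_s'|\leq\varepsilon)\geq c\,\varepsilon,\qquad c=\frac1{4(2b+1)} .
\]

\emph{Variance.} In the representation above, $W_i(\xi-\varepsilon)$ is a function of four independent Poisson processes with intensity $\nu$. Adding a storm $x$ to one of them, whose maxima are $Z$, changes it by at most $2\sum_sa_s1(x_s>Z_s)$. The Poincar\'e inequality and \eqref{eq:conc} give $\mathrm{Var}\,W_i(\xi-\varepsilon)\leq16\bar\chi$.

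\emph{Length.} By Chebyshev's inequality, the expected number of non-empty $J$ with $\sum_{i\in J}W_i(\xi-\varepsilon)\leq0$ is at most
\[
\frac{16\bar\chi}{c^2\varepsilon^2}\sum_{j=1}^k\binom kj\frac1j
\leq\frac{16\bar\chi}{c^2\varepsilon^2}\cdot\frac{2^{k+2}}{k+1},
\]
where we used $1/j\leq2/(j+1)$. Now $\ell\geq\alpha2^{k-2}$ and $k+1\geq n/6$. By Markov's inequality, this number reaches $\ell$ with probability at most $1536\bar\chi/(c^2\alpha n\varepsilon^2)$. If it does not, monotonicity excludes every $\xi'\leq\xi-\varepsilon$. The upper side is symmetric, so $A_\xi=3072/c^2$ will do.
\end{proof}

\subsection{Undated Maxima under Arbitrary Max-Stable Dependence}

\begin{proof}[Proof of Theorem~\ref{thm:undated}]
Scale invariance and the triangle inequality show that $d(\cdot)$ is even and subadditive. It is also non-decreasing on $[0,\infty)$. To see this, take the maximum with an independent copy of $cZ$ and divide by $1+c$. This operation preserves the law of $Z$, turns $e^uZ$ into $\{(e^u+c)/(1+c)\}Z$, and cannot increase total variation. With $d=d(\delta)>0$, it follows that
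\begin{equation}
\label{eq:d}
d(u)\leq(1+|u|/\delta)\,d\quad\text{for all }u,\qquad d(u)\geq d/2\quad\text{for }|u|\geq\delta/2 .
\end{equation}

\emph{Upper bound.} Let $Y_1,Y_2,Y_3$ be the vectors of maxima from three years. For a set $B\subset\mathbb R^m$, put
\[
D=1\{2^{-\xi'}\max(Y_1,Y_2)\in B\}-1\{Y_3\in B\}.
\]
Then $E[D]=0$ at every member of Model F with shape $\xi'$. Under $P$, the two vectors are the images under one bijection of copies of $e^uZ$ and $Z$, where $u=(1-\xi'/\xi)\log2$. As $|u|\geq\delta/2$, \eqref{eq:d} shows that $B$ can be chosen with $E_P[D]\geq d/2$.

Reject when the average of $D$ over $k$ disjoint triples of years is at least $d/4$. By Hoeffding's inequality, both error probabilities are at most $\exp(-kd^2/32)$. This is below $0.05$ for $k=\lceil96/d^2\rceil$, and then $3k\leq300/d^2$.

\emph{Lower bound.} We use a positive stable mixture, as in Foug\`eres et al.\ (2009). Let $b=1-\delta$, and let $S$ be independent of $Z$ with $E[e^{-tS}]=\exp(-t^b)$. Then
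\[
\Pr(SZ\leq z)=\exp\big[-\{-\log\Pr(Z\leq z)\}^b\big],
\]
so $(SZ)^b$ is max-stable with unit Fr\'echet margins. For any constant $c_0$, the law $Q$ of the vector with entries $\mu_s(e^{-c_0}SZ_s)^\xi$ thus belongs to Model F. Its shape is $\xi/b\geq(1+\delta)\xi$. By convexity, the total variation distance between $P$ and $Q$ is at most $E[d(\log S-c_0)]$.

If $G$ is a standard Gumbel variable independent of $S$, then $\log S+G$ has the law of $G/b$. The Gumbel law is infinitely divisible, with no Gaussian part and with L\'evy density $1/\{x(e^x-1)\}$ on $x>0$; this is Malmst\'en's formula for $\log\Gamma$. Dividing characteristic functions shows that $\log S$ is infinitely divisible, with no Gaussian part and with L\'evy density
\[
\frac1x\Big(\frac1{e^{bx}-1}-\frac1{e^x-1}\Big)\leq\frac{\delta}{b^2x^2}\leq\frac{4\delta}{x^2}.
\]
The first inequality follows from the mean value theorem and $e^y/(e^y-1)^2\leq y^{-2}$.

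For a suitable $c_0$ we can therefore write $\log S-c_0=J_1+J_2+J_3$, with the following terms.
\begin{itemize}
\item $J_1$ is the compensated sum of the jumps of size at most $\delta$, and $E[J_1^2]\leq4\delta^2$.
\item $J_2\geq0$ is the sum of the jumps in $(\delta,\delta/d]$, and $E[J_2]\leq4\delta\log(1/d)$.
\item $J_3$ is the sum of the larger jumps, and $\Pr(J_3\neq0)\leq4d$.
\end{itemize}
By \eqref{eq:d},
\[
E[d(\log S-c_0)]\leq4d+d\{3+4\log(1/d)\}\leq7d\log(e/d).
\]
A test of size $0.05$ and power $0.95$ requires the distance between $P^n$ and $Q^n$ to be at least $0.9$. Hence $7nd\log(e/d)\geq0.9$, which gives the bound.
\end{proof}

\subsection{Evaluation of the Exchange Rate}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
(a) For $x\in\Phi$, let $a(x)$ be the total weight of the sites at which $x$ gives the maximum. These weights sum to one. The Cauchy--Schwarz inequality and \eqref{eq:conc} give
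\[
1=\Big\{E\sum_{x\in\Phi}a(x)\Big\}^2\leq\Lambda\,E\sum_{x\in\Phi}a(x)^2\leq\Lambda\bar\chi .
\]
The stable tail dependence function $l(y)=\nu\{x:\max_sx_sy_s>1\}$ is convex, non-decreasing and homogeneous of order one, with $l(1,\ldots,1)=\theta$. Moreover,
\begin{equation}
\label{eq:stdf}
\Lambda=E[V]=E[\,l(1/Z_1,\ldots,1/Z_m)\,].
\end{equation}
Each $1/Z_s$ is standard exponential, so Jensen's inequality gives $\Lambda\geq\theta$. Also
\begin{equation}
\label{eq:max}
\Lambda\leq\theta\,E[\max_s1/Z_s]\leq\theta\int_0^\infty\min(1,me^{-u})\,\dif u=\theta(1+\log m).
\end{equation}

(b) A set of points at least one unit apart has $O(j+1)$ points at distance between $j$ and $j+1$ from any given point. As $\kappa>2$, the sums $\sum_{s'}\chi_{ss'}$ over the chosen subset are uniformly bounded. Hence $\bar\chi\leq A/M$.

The closed unit discs centred at the chosen sites cover the network. The storm count of a union of networks is at most the sum of their counts, so it remains to bound $\Lambda$ uniformly over networks inside one unit disc $B$. We use the first inequality in \eqref{eq:max}.

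Choose $z$ with $\Pr(\sup_BZ\leq z)>0$. This probability is at most $e^{-\theta/z}$, so $\theta$ is uniformly bounded. The variable $L=\sup_B1/Z$ is finite almost surely. It satisfies \eqref{eq:sub}, because $\max(aZ,bZ')$ has the law of $(a+b)Z$ for an independent copy $Z'$ of the field. Its tail therefore decays geometrically, and $E[L]<\infty$. By stationarity neither bound depends on the position of $B$, and so $\Lambda\leq AM$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bader, B. (2016). \emph{Automated, Efficient, and Practical Extreme Value Analysis with Environmental Applications}. Ph.D. thesis, University of Connecticut. arXiv:1611.08261.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27.

Barlow, R. E. and Proschan, F. (1975). \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston.

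Chen, L. and Zhou, C. (2024). High-dimensional inference for extreme value indices. arXiv:2407.20491.

Cox, D. R. (1975). Partial likelihood. \emph{Biometrika} 62.

Dales, M. Y. and Reed, D. W. (1989). \emph{Regional Flood and Storm Hazard Assessment}. Report 102, Institute of Hydrology.

Daouia, A., Padoan, S. A. and Stupfler, G. (2024). Optimal weighted pooling for inference about the tail index and extreme quantiles. \emph{Bernoulli} 30.

Dombry, C. and \'Eyi-Minko, F. (2013). Regular conditional distributions of continuous max-infinitely divisible random fields. \emph{Electron. J. Probab.} 18.

Dombry, C., Ribatet, M. and Stoev, S. (2018). Probabilities of concurrent extremes. \emph{J. Amer. Statist. Assoc.} 113.

Einmahl, J. H. J., Ferreira, A., de Haan, L., Neves, C. and Zhou, C. (2022). Spatial dependence and space-time trend in extreme events. \emph{Ann. Statist.} 50.

Foug\`eres, A.-L., Nolan, J. P. and Rootz\'en, H. (2009). Models for dependent extremes using stable mixtures. \emph{Scand. J. Statist.} 36.

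Hartigan, J. A. (1969). Using subsample values as typical values. \emph{J. Amer. Statist. Assoc.} 64.

Hewitt, J., Fix, M. J., Hoeting, J. A. and Cooley, D. S. (2019). Improved return level estimation via a weighted likelihood, latent spatial extremes model. \emph{J. Agric. Biol. Environ. Stat.} 24.

Hosking, J. R. M. and Wallis, J. R. (1988). The effect of intersite dependence on regional flood frequency analysis. \emph{Water Resour. Res.} 24.

Hosking, J. R. M. and Wallis, J. R. (1997). \emph{Regional Frequency Analysis}. Cambridge University Press.

Kinsvater, P., Fried, R. and Lilienthal, J. (2016). Regional extreme value index estimation and a test of tail homogeneity. \emph{Environmetrics} 27.

Koch, E., Dombry, C. and Robert, C. Y. (2019). A central limit theorem for functions of stationary max-stable random fields on $\mathbb R^d$. \emph{Stochastic Process. Appl.} 129.

Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

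Matalas, N. C. and Langbein, W. B. (1962). Information content of the mean. \emph{J. Geophys. Res.} 67.

M{\o}ller, J. and Zuyev, S. (1996). Gamma-type results and other related properties of Poisson processes. \emph{Adv. Appl. Probab.} 28.

Padoan, S. A., Ribatet, M. and Sisson, S. A. (2010). Likelihood-based inference for max-stable processes. \emph{J. Amer. Statist. Assoc.} 105.

Pickands, J. (1975). Statistical inference using extreme order statistics. \emph{Ann. Statist.} 3.

Resnick, S. I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.

Resnick, S. I. and Roy, R. (1990). Multivariate extremal processes, leader processes and dynamic choice models. \emph{Adv. Appl. Probab.} 22.

Smith, R. L. (1990). Regional estimation from spatially dependent data. Preprint, University of North Carolina.

Stedinger, J. R. (1983). Estimating a regional flood frequency distribution. \emph{Water Resour. Res.} 19.

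Stephenson, A. and Tawn, J. (2005). Exploiting occurrence times in likelihood inference for componentwise maxima. \emph{Biometrika} 92.

Wadsworth, J. L. (2015). On the occurrence times of componentwise maxima and bias in likelihood inference for multivariate max-stable distributions. \emph{Biometrika} 102.

Weiss, J., Bernardara, P. and Benoit, M. (2014). Modeling intersite dependence for regional frequency analysis of extreme marine events. \emph{Water Resour. Res.} 50.

\endgroup
\end{document}
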